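\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
\newcommand{\CMap}{\Map_{\mathrm{SC}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bk}{\Bbbk}
\newcommand{\hY}{\hat Y}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{A Numerical Yoneda Lemma for Finite Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

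\begin{abstract}
This paper determines how much of a finite complex can be recovered from the homology of spaces of maps into it, an invariant proposed for topological data analysis by Blumberg and Mandell. We show that for a simply connected finite complex, the numbers of components of these spaces already determine all of its $p$-completions, and hence its homotopy type up to finitely many possibilities. The ambiguity cannot be removed, and the statement about components fails for infinite complexes of finite type. We also show that a connected finite complex with arbitrary fundamental group is determined up to profinite completion by the numbers of homotopy classes of maps from it to $\pi$-finite spaces.
\end{abstract}

\maketitle

\section{Introduction}

Blumberg and Mandell \cite{BM} proposed to study a finite simplicial complex $Y$, such as the Rips complex of a data set, through the homology of the spaces $\Map(X,Y)$ of maps into it from other complexes $X$. They made these spaces combinatorial by proving that $\Map(X,Y)$ is homotopy equivalent to the union of the contiguity complexes $\CMap(X_n,Y)$, where $X_n$ runs through finer and finer subdivisions of $X$. Their motivation was the Yoneda Lemma, by which the functor $[-,Y]$ of homotopy classes determines the homotopy type of $Y$. But the Yoneda Lemma depends entirely on naturality, and a homology computation returns a list of groups with no maps between them. The algorithms of \cite{BM} keep even less, since they estimate only the number of components. It is natural to ask how much of $Y$ survives. Later work in quantitative homotopy theory, such as \cite{Manin,BMW}, studies the scales at which the homology of a mapping space appears and dies, and does not address this question.

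We show that for simply connected $Y$ all but a finite amount of information survives, and that the number of components is enough to see it. For the numbers to be finite, we use the following sources.

\begin{defn}\label{deftest}
A \emph{test complex} is a connected finite complex whose reduced integral homology groups are finite. It is a \emph{$p$-test complex} if they are $p$-groups.
\end{defn}

\begin{thm}\label{thmmain}
For simply connected finite complexes $Y$ and $Y'$, the following are equivalent.
\begin{enumerate}
\item $\#[X,Y]=\#[X,Y']$ for every test complex $X$.
\item $H_*(\Map(X,Y);\bZ)$ and $H_*(\Map(X,Y');\bZ)$ are isomorphic graded groups for every test complex $X$.
\item The $p$-completions of $Y$ and $Y'$ are homotopy equivalent for every prime~$p$.
\end{enumerate}
Moreover, for a single prime $p$, the $p$-completions are equivalent if and only if the equality in \textup{(i)} holds for every $p$-test complex.
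\end{thm}

Condition (iii) says that $Y$ and $Y'$ lie in the same \emph{completion genus}. By a theorem of Wilkerson \cite{W76}, the completion genus of a simply connected finite complex contains only finitely many homotopy types. The numbers $\#[X,Y]$ therefore determine $Y$ up to finitely many possibilities. In the language of \cite[\S10]{BM}, these are the numbers of infinite bars in the zeroth persistent subdivision homology.

The theorem is sharp in three ways, as we show in Section~\ref{secex}. We cannot replace (iii) by a homotopy equivalence, even if we allow all finite complexes $X$ and all homology groups. We cannot replace finite complexes by spaces of finite type, because Bott periodicity gives a counterexample. Finally, we cannot drop simple connectivity. To handle arbitrary fundamental groups, we put $Y$ in the other variable. Recall that a space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite.

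\begin{thm}\label{thmdual}
For connected finite complexes $Y$ and $Y'$, the following are equivalent.
\begin{enumerate}
\item $\#[Y,Z]=\#[Y',Z]$ for every $\pi$-finite space $Z$.
\item $H_*(\Map(Y,Z);\bZ)$ and $H_*(\Map(Y',Z);\bZ)$ are isomorphic graded groups for every $\pi$-finite space $Z$.
\item The profinite completions of $Y$ and $Y'$ are equivalent.
\end{enumerate}
\end{thm}

In (i) we can replace $Z$ by a high-dimensional finite skeleton, so these numbers also come from contiguity complexes.

The model for both theorems is the theorem of Lov\'asz \cite{Lovasz} that a finite graph is determined by the numbers of homomorphisms into it. Its categorical generalizations \cite{Pultr,DJR} use factorization systems, and its analogue for modules \cite{Auslander} uses exact sequences of modules. Neither is available in the homotopy category. The closest earlier result that we know is due to Reutter and Schommer-Pries \cite{RSP}, who carry out Lov\'asz's argument in $\infty$-categories with $\pi$-finite mapping spaces. Their theorem implies that a $\pi$-finite space is determined by the \emph{homotopy cardinalities} of mapping spaces, in which each component is weighted by the alternating product of the orders of its homotopy groups. A count of components does not give us these weights, and finite complexes are rarely $\pi$-finite.

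Each proof has two steps. The number of components is not multiplicative under gluing, but Burnside's lemma writes it as a positive combination of quantities that are. The price is an extra circle. This is familiar from finite homotopy field theories \cite{Quinn}, where the number of components is the partition function on a product with $S^1$. Linear independence of characters then turns equalities of numbers into an equivalence: between covers of the completed free loop spaces in Theorem~\ref{thmmain}, and between the completions of $Y\times S^1$ and $Y'\times S^1$ in Theorem~\ref{thmdual}. The second step removes the circle. For Theorem~\ref{thmmain} this is where we need $Y$ to be finite, and it rests on the work of F\'elix, Halperin, Lemaire, and Thomas on loop space homology. See Section~\ref{secredux} for the precise reduction and Section~\ref{secdual} for the proof of Theorem~\ref{thmdual}.

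\section{Review of Completions}\label{seccomp}

This section fixes notation and collects the facts about $p$-completion that we use; proofs are in \cite[Ch.~VI]{BK} and \cite{MP}. We work with compactly generated spaces, and ``equivalence'' means weak homotopy equivalence. We write $\Map_*$ and $[-,-]_*$ for based maps and based homotopy classes. Based and free classes agree when the source is connected and the target is simply connected. An \emph{$\bF_p$-equivalence} is a map that induces an isomorphism on homology with $\bF_p$ coefficients.

\begin{defn}
A space has \emph{finite $\bZ_p$-type} if it is simply connected and its homotopy groups are finitely generated modules over the $p$-adic integers $\bZ_p$.
\end{defn}

Additive maps between finitely generated $\bZ_p$-modules are automatically $\bZ_p$-linear. If $N$ has finite $\bZ_p$-type, then $\Map(-,N)$ and $\Map_*(-,N)$ take $\bF_p$-equivalences to equivalences.

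For any simply connected space $N$, the completion map $\iota\colon N\to N^\wedge_p$ is a natural $\bF_p$-equivalence, and there is an exact sequence
\begin{equation}\label{eqcomp}
0\to \Ext(\bZ/p^\infty,\pi_kN)\to \pi_kN^\wedge_p\to \Hom(\bZ/p^\infty,\pi_{k-1}N)\to 0.
\end{equation}
Suppose that $N$ has finite type, meaning that its homotopy groups are finitely generated. Then $\pi_kN^\wedge_p=\pi_kN\otimes\bZ_p$. The homotopy fiber of $\iota$ is connected and $\bF_p$-acyclic, and the homotopy fiber of $N\to\prod_pN^\wedge_p$ is connected and $\bZ/m$-acyclic for every $m\geq1$. For a finite complex $K$ and a map $f\colon K\to N$, we have
\begin{equation}\label{eqmap}
\pi_k(\Map(K,N^\wedge_p),\iota f)\cong \pi_k(\Map(K,N),f)\otimes\bZ_p\qquad(k\geq2).
\end{equation}

We need a version of Fitting's lemma for spaces, of the kind used in \cite{W75}. If $v$ is a based self-map of a space $N$ of finite $\bZ_p$-type, the algebraic Fitting lemma gives splittings $\pi_kN=U_k\oplus M_k$, where $v_*$ is bijective on $U_k$ and the powers of $v_*$ tend $p$-adically to zero on $M_k$.

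\begin{lem}\label{lemfitting}
In this situation there is a fibration sequence of simply connected spaces
\[
F\xrightarrow{\ j\ }N\xrightarrow{\ r\ }N_0
\]
such that $j_*$ identifies $\pi_kF$ with $M_k$, the map $r$ has a right homotopy inverse, and $rvj$ is null-homotopic.
\end{lem}

\begin{proof}
The telescope of $N\to N\to\dotsb$ under $v$ has homotopy groups $U_k\oplus M_k[v_*^{-1}]$. The second summand is $p$-divisible, and it is torsion-free because a power of $v_*$ kills the torsion in $M_k$. It therefore contributes nothing to \eqref{eqcomp}. Let $N_0$ be the $p$-completion of the telescope and $r$ the map from the first term. Then $r_*$ is the projection onto $U_k$, which identifies the homotopy groups of the fiber $F$. The map $v$ induces a self-map $v_0$ of $N_0$ with $rv\simeq v_0r$, and so $rvj$ is null.

The homotopy limit of $\dotsb\to N\to N$ under $v$ has homotopy groups $U_k$, since $\lim^1$ vanishes on towers of compact groups. Its composite map to $N_0$ is an equivalence, and this gives the right inverse.
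\end{proof}

\section{Review of Loop Space Homology}

This section recalls two theorems that distinguish finite complexes from general spaces of finite type. The first is the depth theorem of F\'elix, Halperin, Lemaire, and Thomas \cite{FHLT}.

\begin{thm}\label{thmdepth}
Let $Y$ be a simply connected finite complex, $\bk$ a field, and $\Lambda=H_*(\Omega Y;\bk)$. Then $\Ext^m_\Lambda(\bk,\Lambda)\neq0$ for some $m$.
\end{thm}

A Hopf subalgebra $K\subset\Lambda$ with augmentation ideal $K^+$ is \emph{normal} if $K^+\Lambda=\Lambda K^+$. The following consequence is contained in \cite{FHTell}; we include the short proof.

\begin{lem}\label{lemfg}
In Theorem~\ref{thmdepth}, assume that $\bk$ is perfect, and let $K\subset\Lambda$ be a graded commutative normal Hopf subalgebra. Then $K$ is a finitely generated algebra and $\Ext_K(\bk,K)$ has total dimension one.
\end{lem}

\begin{proof}
The algebra $\Lambda$ is free over $K$ \cite{MM}. The change of rings spectral sequence \cite[XVI.6.1]{CE} and Theorem~\ref{thmdepth} then give $\Ext_K(\bk,\Lambda)\neq0$. By Borel's theorem, $K$ is a tensor product of algebras on one generator. For a finite-dimensional factor $A$, the group $\Ext_A(\bk,A)$ is the socle, which is one-dimensional and lies in positive internal degree. For a polynomial factor it is one-dimensional and lies in $\Ext^1$. It remains to show that the number of factors is finite.

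Suppose not, and let $K_n$ be the product of the first $n$ factors. Then
\[
\Ext_{K_n}(\bk,\Lambda)\cong\Ext_{K_n}(\bk,K_n)\otimes\Lambda/K_n^+\Lambda.
\]
If there are infinitely many polynomial factors, the homological degree of this group tends to infinity with $n$. Otherwise its lowest internal degree does. In either case it vanishes in any fixed bidegree for large $n$. The bar cochain complex of $K$ is the inverse limit of those of the $K_n$ along surjections, so $\Ext_K(\bk,\Lambda)=0$, a contradiction.
\end{proof}

The \emph{Gottlieb group} $G_k(N)$ is the image of the evaluation map
\[
\pi_k(\Map(N,N),\id)\to\pi_kN.
\]
It consists of the classes $\alpha$ for which $\alpha\vee\id$ extends to a map $S^k\times N\to N$. The second theorem is due to F\'elix and Halperin \cite{FH}; see also \cite[28.8]{FHT}.

\begin{thm}\label{thmgottlieb}
If $Y$ is a simply connected finite complex and $k\geq2$ is even, then $G_k(Y)$ is finite.
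\end{thm}

The same then holds for $Y^\wedge_p$. Indeed, $\Map(Y^\wedge_p,Y^\wedge_p)\simeq\Map(Y,Y^\wedge_p)$, and so \eqref{eqmap} gives $G_k(Y^\wedge_p)=G_k(Y)\otimes\bZ_p$.

\section{Test Complexes}

In this section we show that mapping spaces out of test complexes are small, and that there are enough $p$-test complexes to approximate any space of finite $\bZ_p$-type. Since only homotopy types matter, we allow test complexes to be CW complexes, based at a vertex.

\begin{lem}\label{lemtest}
Let $X$ be a test complex and $N$ a simply connected space.
\begin{enumerate}
\item If $N$ has finite type or finite $\bZ_p$-type, then $\Map_*(X,N)$ has finitely many components, and each has finite homotopy groups.
\item If $N$ has finite type, then $N\to\prod_pN^\wedge_p$ induces an equivalence on $\Map_*(X,-)$. If $X$ is a $p$-test complex, so does $N\to N^\wedge_p$.
\item If $X$ is a $p$-test complex and the homotopy groups of $N$ are $\bZ[1/p]$-modules, then $\Map_*(X,N)$ is weakly contractible.
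\end{enumerate}
\end{lem}

\begin{proof}
For $N=K(M,n)$, the homotopy groups of $\Map_*(X,N)$ are the groups $\tilde H^{n-i}(X;M)$, and the statements follow from the universal coefficient theorem. The general case follows by induction up the Postnikov tower of $N$, which consists of principal fibrations. Because $X$ is finite, each homotopy group of $\Map_*(X,N)$ depends only on a finite stage.
\end{proof}

\begin{lem}\label{lemapprox}
Let $W$ have finite $\bZ_p$-type. There exist $p$-test complexes $A_1\subset A_2\subset\dotsb$, with union $T$, and a based $\bF_p$-equivalence $h\colon T\to W$ such that $\pi_1T$ is $p$-divisible and $h_*\colon[X,T]_*\to[X,W]_*$ is bijective for every $p$-test complex $X$.
\end{lem}

\begin{proof}
Let $h\colon T\to W$ be the homotopy fiber of the localization $W\to W[1/p]$. The fiber of $h$ is $\Omega W[1/p]$, which is connected and $\bF_p$-acyclic, so $h$ is an $\bF_p$-equivalence. Lemma~\ref{lemtest}(iii) shows that $h_*$ is bijective. The homotopy groups of $T$ are countable abelian $p$-primary torsion groups, and $\pi_1T=\pi_2W\otimes\bZ/p^\infty$.

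We claim that every map $K\to T$ from a connected finite complex extends over a $p$-test complex containing $K$. Fix $n\geq\max(2,\dim K)$. The image of $\pi_1K$ in $\pi_1T$ is a finite $p$-group, so the kernel is finitely generated, and we kill it with finitely many $2$-cells. Now the universal cover $\tilde K$ is finite, and so the homotopy groups of $K$ are finitely generated. For $k=2,\dotsc,n-1$ in turn, we kill the kernel of $\pi_kK\to\pi_kT$ with finitely many $(k+1)$-cells. We may therefore assume that $\dim K\leq n$ and that $\pi_kK$ is a finite $p$-group for $k<n$.

By Serre's form of the Hurewicz theorem, the reduced homology of $\tilde K$ with $\bZ[1/p]$ coefficients is concentrated in degree $n$, where it is $\pi_nK\otimes\bZ[1/p]$. By the transfer, it surjects onto the reduced homology of $K$ with the same coefficients. The module $H_n(K;\bZ[1/p])$ is free because $\dim K\leq n$, and so it has a basis of spherical classes. After multiplying these by a power of $p$, we can assume that the spheres are null in $T$. Attaching $(n+1)$-cells along them produces a $\bZ[1/p]$-acyclic complex, which proves the claim.

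We can take $T$ to be the union of connected finite subcomplexes $T_1\subset T_2\subset\dotsb$. By the claim, after passing to a subsequence, each inclusion $T_n\subset T_{n+1}$ factors through a $p$-test complex. The telescope of these $p$-test complexes is equivalent to $T$, and we take the $A_n$ to be its finite stages.
\end{proof}

\section{Counting the Components of a Fibration}

This section contains the counting argument that underlies both main theorems. We write $LB=\Map(S^1,B)$ for the free loop space. Throughout the section, base spaces have finitely many components and finite fundamental groups, and fibers have finitely many components. In particular $\pi_0LB$ is finite.

\begin{notn}
Let $E\to B$ be a fibration and $\gamma$ a free loop in $B$. Write $\fix_E(\gamma)$ for the number of components of the fiber over $\gamma(0)$ that are fixed by the monodromy along $\gamma$, and $z(\gamma)$ for the order of the centralizer of $\gamma$ in $\pi_1(B,\gamma(0))$. Both depend only on the class of $\gamma$ in $\pi_0LB$.
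\end{notn}

\begin{lem}\label{lemburnside}
For fibrations $E$ and $E'$ over $B$, the following hold.
\begin{enumerate}
\item $\#\pi_0E=\sum_{\gamma\in\pi_0LB}\fix_E(\gamma)/z(\gamma)$.
\item $\fix_{E\times_BE'}(\gamma)=\fix_E(\gamma)\fix_{E'}(\gamma)$.
\item $\fix_E(\gamma)>0$ if and only if $\gamma$ lifts to a loop in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a component of $B$, the components of $E$ are the orbits of the fundamental group on the components of the fiber. Thus (i) is Burnside's lemma, with the terms grouped by conjugacy class. Part (ii) is clear. For (iii), a lift of $\gamma$ starts in a fixed component. Conversely, if a component is fixed, we lift $\gamma$ to a path starting there and close the path up inside the fiber. The projection of this loop is homotopic to $\gamma$, and we lift the homotopy.
\end{proof}

\begin{lem}\label{lemmatch}
Let $E_a\to B$ and $E'_a\to B'$ be two families of fibrations with the same index set. Assume that
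\[
\#\pi_0(E_{a_1}\times_B\dotsb\times_BE_{a_n})=\#\pi_0(E'_{a_1}\times_{B'}\dotsb\times_{B'}E'_{a_n})
\]
for every finite sequence of indices, including the empty one. Then for every free loop $\gamma$ in $B$ there is a free loop $\gamma'$ in $B'$ such that, for all $a$, the loop $\gamma$ lifts to $E_a$ if and only if $\gamma'$ lifts to $E'_a$.
\end{lem}

\begin{proof}
The rule $a\mapsto\fix_{E_a}(\gamma)$ defines a homomorphism $\chi_\gamma$ from the free commutative monoid on the index set to the multiplicative monoid of $\bQ$. We define $\chi_{\gamma'}$ in the same way. By parts (i) and (ii) of Lemma~\ref{lemburnside}, the hypothesis says that
\[
\sum_{\gamma\in\pi_0LB}\frac{\chi_\gamma}{z(\gamma)}=\sum_{\gamma'\in\pi_0LB'}\frac{\chi_{\gamma'}}{z(\gamma')}.
\]
Distinct homomorphisms from a monoid to a field are linearly independent, by Dedekind's lemma. The coefficients are positive, so nothing cancels on the left, and each $\chi_\gamma$ must equal some $\chi_{\gamma'}$. Now apply part (iii).
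\end{proof}

\section{A Reduction of Theorem~\ref{thmmain}}\label{secredux}

In this section we reduce Theorem~\ref{thmmain} to two lemmas, which we prove in the next two sections. Fix a prime $p$.

\begin{notn}\label{notW}
For a simply connected space $Y$ of finite type, write $\hY=Y^\wedge_p$. Let $W$ be the universal cover of $L\hY$, based at a constant loop. Let $q\colon W\to\hY$ be evaluation at the base point of the circle, and let $i\colon\hY\to W$ be the based lift of the inclusion of the constant loops. For a second space $Y'$ we write $\hY'$, $W'$, $q'$, and $i'$.
\end{notn}

We have $qi=\id$. For any based space $N$ and $k\geq2$, the constant loops give a natural splitting
\begin{equation}\label{eqsplit}
\pi_kLN\cong\pi_kN\oplus\pi_{k+1}N.
\end{equation}
In particular, $W$ has finite $\bZ_p$-type. The homotopy fiber of $q$ is the universal cover of $\Omega\hY$, which is an H-space.

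\begin{lem}\label{lemcount}
Let $Y$ and $Y'$ be simply connected spaces of finite type. If $\#[X,Y]=\#[X,Y']$ for every $p$-test complex $X$, then there is a based equivalence $\theta\colon W\to W'$.
\end{lem}

\begin{lem}\label{lemcircle}
Let $Y$ and $Y'$ be simply connected finite complexes. If $\theta\colon W\to W'$ is a based equivalence, then $q'\theta i\colon\hY\to\hY'$ is an equivalence.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By these two lemmas, equality of the counts on $p$-test complexes implies $\hY\simeq\hY'$. The converse follows from Lemma~\ref{lemtest}(ii). This proves the last statement of the theorem, and shows that (i) implies (iii). Looking at $H_0$, we see that (ii) implies (i).

Assume (iii), let $X$ be a test complex, and write $\check Y=\prod_pY^\wedge_p$. Comparing evaluation fibrations and using Lemma~\ref{lemtest}(ii), we see that $\Map(X,Y)\to\Map(X,\check Y)$ has the same homotopy fibers as $Y\to\check Y$. It is therefore an isomorphism on homology with $\bZ/m$ coefficients for every $m\geq1$. It follows that $\Map(X,Y)$ and $\Map(X,Y')$ have isomorphic homology with these coefficients. Their integral homology groups are finitely generated, by Lemma~\ref{lemtest}(i) and the Serre spectral sequence. A finitely generated abelian group $H$ is determined by the orders of the groups $H/mH$, so (ii) follows from the universal coefficient theorem by induction on the degree.
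\end{proof}

\section{The Proof of Lemma~\ref{lemcount}}

Choose $A_n$, $T$, and $h\colon T\to W$ as in Lemma~\ref{lemapprox}, and let $h_n\colon A_n\to L\hY$ be the induced maps. Let $S_n\subset[A_n,L\hY']_*$ be the set of classes that extend over exactly the same $p$-test complexes $X\supset A_n$ as $h_n$ does.

We first show that $S_n$ is finite and nonempty. A based map $A_n\to L\hY$ is the same as a free loop in $B=\Map_*(A_n,\hY)$. It extends over $X$ if and only if the loop lifts to $E_X=\Map_*(X,\hY)$. Define $B'$ and $E'_X$ in the same way from $\hY'$. By Lemma~\ref{lemtest}(i), these fibrations satisfy the finiteness assumptions of the counting lemmas, and $S_n\subset\pi_0LB'$ is finite. A fiber product of the $E_X$ over $B$ is the space of based maps out of the union of the $X$ along $A_n$. This union is a $p$-test complex by the Mayer--Vietoris sequence. By Lemma~\ref{lemtest}(ii) and our hypothesis, Lemma~\ref{lemmatch} applies, and so $S_n$ is nonempty.

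Restriction takes $S_{n+1}$ into $S_n$, because a map on $A_{n+1}$ extends over $X\cup_{A_n}A_{n+1}$ if and only if its restriction to $A_n$ extends over $X$. An inverse limit of nonempty finite sets is nonempty. Using the homotopy extension property, we obtain a based map $h'\colon T\to L\hY'$ whose restrictions $h'_n$ lie in $S_n$.

The group $\pi_1T$ is $p$-divisible and $\pi_1L\hY'\cong\pi_2\hY'$ is a finitely generated $\bZ_p$-module. Therefore $h'$ is trivial on fundamental groups and lifts to $W'$. Since $h$ is an $\bF_p$-equivalence, the lift is homotopic to $\theta h$ for a based map $\theta\colon W\to W'$.

Next we show that $\theta_*\colon[X,W]_*\to[X,W']_*$ is injective for every $p$-test complex $X$. Represent two classes with the same image by based cellular maps $u_0,u_1\colon X\to A_n$. Then $h'_nu_0\simeq h'_nu_1$. This says that $h'_n$ extends over the complex obtained by attaching the reduced cylinder of $X$ to $A_n$ along $u_0$ and $u_1$. The quotient of this complex by $A_n$ is $\Sigma X$, so it is a $p$-test complex, and $h_n$ also extends over it. Thus $h_nu_0\simeq h_nu_1$, and the based homotopy lifts to the cover $W$.

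The sets $[X,W]_*$ and $[X,W']_*$ are finite, and by symmetry there is also an injection in the other direction. It follows that $\theta_*$ is bijective.

Finally, we take $X$ to be the Moore space $P^k=S^{k-1}\cup_pe^k$ for $k\geq2$. Since $[P^2,W]_*=\pi_2W/p$, Nakayama's lemma shows that $\theta$ is onto on $\pi_2$. The homotopy fiber $\Psi$ of $\theta$ is therefore simply connected. The exact sequence of the fibration shows that $[P^k,\Psi]_*$ is trivial for all $k\geq2$, and so $\pi_k\Psi$ is $p$-divisible. It is also an extension of one finitely generated $\bZ_p$-module by another, so it is zero. Thus $\theta$ is an equivalence. \qed

\section{The Proof of Lemma~\ref{lemcircle}}

Let $\bar\theta$ be a based homotopy inverse of $\theta$, and put
\[
v=(q\bar\theta i')(q'\theta i)\colon\hY\to\hY.
\]
By symmetry, it suffices to show that $v$ is an equivalence. Let
\[
F\xrightarrow{\ j\ }\hY\xrightarrow{\ r\ }Y_0
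\]
be the fibration sequence of Lemma~\ref{lemfitting} for $v$. We must show that the homotopy groups of $F$ vanish. We will see that $F$ has finite homotopy groups, and also that its mod $p$ Betti numbers are like those of a closed manifold. The source of both facts is that $\Omega F$ behaves commutatively.

Let $\Phi$ be the homotopy fiber of $q'$, and let $b\colon\Phi\to\hY$ be the restriction of $q\bar\theta$.

\begin{lem}\label{lemfactor}
The map $\Omega j$ factors up to homotopy through $\Omega b\colon\Omega\Phi\to\Omega\hY$.
\end{lem}

\begin{proof}
We use the group structure on homotopy classes of maps into a loop space. The map
\[
\Omega(\theta i)\cdot\Omega(i'q'\theta i)^{-1}\colon\Omega\hY\to\Omega W'
\]
becomes null after composing with $\Omega q'$, so it lifts to $\Omega\Phi$. Composing instead with $\Omega(q\bar\theta)$, we find that $\delta=\id\cdot(\Omega v)^{-1}$ factors through $\Omega b$.

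Since $rj$ and $rvj$ are null, so is $\Omega r\circ\delta\circ\Omega j$. Hence $\delta\circ\Omega j\simeq\Omega j\circ\delta_F$ for a self-map $\delta_F$ of $\Omega F$. On homotopy groups, $\delta_F$ induces $1-v_*$. This is invertible on $\pi_*F$, where the powers of $v_*$ tend to zero. Thus $\delta_F$ is an equivalence and $\Omega j\simeq\delta\circ\Omega j\circ\delta_F^{-1}$.
\end{proof}

\begin{lem}\label{lemsmall}
Let $K=H_*(\Omega F;\bF_p)$. Then $K$ is a finitely generated graded commutative algebra and $\Ext_K(\bF_p,K)$ has total dimension one. Moreover, $\pi_kF$ is finite for all but finitely many $k$.
\end{lem}

\begin{proof}
Because $r$ has a right inverse, loop multiplication in either order gives an equivalence $\Omega F\times\Omega Y_0\simeq\Omega\hY$. So $K$ is a Hopf subalgebra of
\[
\Lambda=H_*(\Omega\hY;\bF_p)\cong H_*(\Omega Y;\bF_p),
\]
and both $K^+\Lambda$ and $\Lambda K^+$ are the kernel of $(\Omega r)_*$. Since $\Phi$ is an H-space, $\Omega\Phi$ is homotopy commutative. By Lemma~\ref{lemfactor}, $K$ lies in the image of the algebra homomorphism $(\Omega b)_*$, so it is graded commutative. Lemma~\ref{lemfg} gives the first statement.

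For the second, consider the graded Lie algebra
\[
\mathfrak g=\pi_*(\Omega\hY)\otimes\bQ=\pi_*(\Omega Y)\otimes\bQ_p
\]
under the Samelson product. The subspace $I=\pi_*(\Omega F)\otimes\bQ$ is the kernel of $(\Omega r)_*$, so it is an ideal. It is abelian by Lemma~\ref{lemfactor}, since Samelson products vanish in $\Omega\Phi$. By the Milnor--Moore theorem \cite{MM}, $H_*(\Omega Y;\bQ_p)$ is the enveloping algebra $U\mathfrak g$. Its normal Hopf subalgebra $UI$ is the free graded commutative algebra on $I$. Lemma~\ref{lemfg} shows that $I$ is finite-dimensional.
\end{proof}

\begin{lem}\label{lemtorsion}
All homotopy groups of $F$ are finite.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lemsmall}, there is a largest $k$ for which $\pi_kF$ is infinite. We first find an element of infinite order in $\pi_kF$ that lies in $G_k(\hY)$.

Replace $Y$ by an equivalent finite CW complex with one $0$-cell and no $1$-cells, and take $r$ to be a fibration. Let $\Gamma_s$ be the space of maps $g$ from the $s$-skeleton of $Y$ to $\hY$ with $rg=r\iota$, based at $\iota$. Then $\Gamma_0=\Gamma_1=F$. Restriction $\Gamma_s\to\Gamma_{s-1}$ is a fibration whose fiber over the base point is a finite product of copies of $\Omega^sF$. The cokernel of $\pi_k\Gamma_s\to\pi_k\Gamma_{s-1}$ therefore embeds in a finite sum of copies of $\pi_{k+s-1}F$, which is finite for $s\geq2$. Taking $s=\dim Y$, we conclude that a subgroup of finite index in $\pi_kF$ lifts to $\pi_k(\Map(Y,\hY),\iota)$. So there is an element $\alpha\in\pi_kF\subset\pi_k\hY$ of infinite order in $G_k(\hY)$. By Theorem~\ref{thmgottlieb}, $k$ is odd.

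Choose $m\colon S^k\times\hY\to\hY$ extending $\alpha\vee\id$. Applying $m$ pointwise to loops gives a map $S^k\times L\hY\to L\hY$, which lifts to a map $S^k\times W\to W$ extending $i_*\alpha\vee\id$. Therefore $i_*\alpha\in G_k(W)$, and $\beta=\theta_*i_*\alpha$ lies in $G_k(W')$.

Choose $m'\colon S^k\times W'\to W'$ extending $\beta\vee\id$. Restricting along $i'$ and projecting to $L\hY'$, we get a map $S^k\times\hY'\to L\hY'$. Its adjoint is an element of $\pi_kL\Map(\hY',\hY')$, based at the constant loop on the identity, and evaluation takes this element to $\beta$. By the naturality of \eqref{eqsplit}, the second coordinate of
\[
\beta\in\pi_kW'\cong\pi_k\hY'\oplus\pi_{k+1}\hY'
\]
lies in $G_{k+1}(\hY')$. This group is finite by Theorem~\ref{thmgottlieb}, because $k+1$ is even. Thus $n\beta=i'_*q'_*(n\beta)$ for some integer $n>0$. Applying $q_*\bar\theta_*$ gives $n\alpha=v_*(n\alpha)$. The powers of $v_*$ tend to zero on $\pi_kF$, so $n\alpha=0$, a contradiction.
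\end{proof}

The next argument adapts the mapping theorem of \cite{FH} to completed spaces.

\begin{lem}\label{lemfinite}
The total dimension of $H_*(F;\bF_p)$ is finite.
\end{lem}

\begin{proof}
Make $j$ a fibration, let $\bar F=Y\times_{\hY}F$, and let $c\colon\bar F\to F$ be the projection. It has the same homotopy fiber as $\iota\colon Y\to\hY$, so it is an $\bF_p$-equivalence.

Let $n=\dim Y$, and cover $Y$ by $n+1$ open sets whose inclusions in $Y$ are null-homotopic. Let $V\subset\bar F$ be the preimage of one of them. The map $jc$ is null on $V$, and so $c|_V$ factors up to homotopy through the connecting map $\Omega Y_0\to F$. The connecting map is null because $r$ has a right inverse. Hence $c$ is null on each member of a numerable cover by $n+1$ open sets. It follows that $c$ lifts to the $(n+1)$-fold fiberwise join of the path fibration of $F$, which is the $n$-th stage $B_n$ of Milnor's filtration of $B\Omega F\simeq F$; see \cite{CLOT,Toomer}. In particular, $H_*(B_n;\bF_p)\to H_*(F;\bF_p)$ is onto.

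The spectral sequence of Milnor's filtration has the form
\[
E^2_{s,*}=\Tor^K_{s}(\bF_p,\bF_p)\Longrightarrow H_*(F;\bF_p),
\]
and we have just shown that $E^\infty_{s,*}=0$ for $s>n$. The algebra $K$ is Noetherian by Lemma~\ref{lemsmall}, so each $E^2_{s,*}$ is finite-dimensional.
\end{proof}

To finish, we use the duality argument of \cite{FHTgor}. Let $R$ be a connected chain algebra model of $C_*(\Omega F;\bF_p)$, and let $P$ be a minimal semifree resolution of $\bF_p$ over $R$. Then $\bF_p\otimes_RP$ is $H_*(F;\bF_p)$, and $\Hom_R(P,\bF_p)$ is $H^*(F;\bF_p)$. By Lemma~\ref{lemfinite}, $P$ has finitely many generators. Thus $\Hom_R(P,R)$ is a semifree right $R$-module, and
\[
\Hom_R(P,\bF_p)\cong\Hom_R(P,R)\otimes_R\bF_p.
\]
The Eilenberg--Moore spectral sequence for the homology of $\Hom_R(P,R)$ starts from $\Ext_K(\bF_p,K)$, which is one-dimensional by Lemma~\ref{lemsmall}. So $\Hom_R(P,R)$ is a resolution of a shift of $\bF_p$, and the right side computes a shift of $H_*(F;\bF_p)$. In other words, there is an integer $e$ such that the mod $p$ Betti numbers of $F$ satisfy $b_t=b_{e-t}$ for all $t$.

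Since $F$ is simply connected, $b_e=1$ and $b_{e-1}=b_{e+1}=0$. By Lemma~\ref{lemtorsion}, the reduced integral homology groups of $F$ are finite. If $e>0$, the universal coefficient theorem then gives $b_e\leq b_{e-1}+b_{e+1}$, which is false. So $e=0$ and $F$ is $\bF_p$-acyclic. Its homotopy groups are finite $p$-groups, so they vanish by the Hurewicz theorem. \qed

\section{The Proof of Theorem~\ref{thmdual}}\label{secdual}

In this section we work in the $\infty$-category of profinite spaces, that is, of pro-objects in $\pi$-finite spaces \cite{AM}, \cite[Appendix~E]{SAG}. The profinite completion $K^\wedge$ of a finite complex $K$ is characterized by a natural equivalence $\Map(K^\wedge,Z)\simeq\Map(K,Z)$ for $\pi$-finite $Z$. These mapping spaces are again $\pi$-finite. Since there are only countably many $\pi$-finite homotopy types, $K^\wedge$ can be presented by a tower.

A map of profinite spaces is an equivalence if it induces an equivalence on $\Map(-,Z)$ for all $\pi$-finite $Z$. A map of connected profinite spaces is also an equivalence if it induces isomorphisms on profinite homotopy groups \cite[\S E.3]{SAG}. Profinite completion preserves products of finite complexes \cite{Haine}, and the completion of $S^1$ is $C=B\hat\bZ$.

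It is now clear that (iii) implies (ii) and that (ii) implies (i). The next two lemmas show that (i) implies (iii).

\begin{lem}
If $\#[Y,Z]=\#[Y',Z]$ for every $\pi$-finite $Z$, then $(Y'\times S^1)^\wedge\simeq(Y\times S^1)^\wedge$.
\end{lem}

\begin{proof}
Present $(Y\times S^1)^\wedge$ by a tower $B_1\leftarrow B_2\leftarrow\dotsb$ with maps $h_n\colon Y\times S^1\to B_n$. Let $S_n\subset[Y'\times S^1,B_n]$ be the set of classes that lift through exactly the same fibrations $Z\to B_n$, with $Z$ $\pi$-finite, as $h_n$ does. This set is finite. It is nonempty by Lemma~\ref{lemmatch}, applied to the fibrations $\Map(Y,Z)\to\Map(Y,B_n)$ and their analogues for $Y'$. Composition takes $S_{n+1}$ into $S_n$, as we see by pulling $Z$ back to $B_{n+1}$. A compatible sequence $h'_n\in S_n$ gives a map
\[
\theta\colon(Y'\times S^1)^\wedge\to(Y\times S^1)^\wedge.
\]

Let $D$ be $\pi$-finite. Any two classes in $[Y\times S^1,D]$ have the form $u_0h_n$ and $u_1h_n$, with $u_0,u_1\colon B_n\to D$. If $\theta^*$ identifies them, then $h'_n$ lifts to the homotopy equalizer of $u_0$ and $u_1$, which is $\pi$-finite. Then $h_n$ lifts too, and the classes are equal. So $\theta^*\colon[Y\times S^1,D]\to[Y'\times S^1,D]$ is injective. By symmetry and finiteness, it is bijective.

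Replacing $D$ by $\Map(S^k,D)$, we see that
\[
\theta^*\colon\Map(Y\times S^1,D)\to\Map(Y'\times S^1,D)
\]
is bijective on components and on free homotopy classes of maps from spheres. It is therefore injective on homotopy groups, and its image meets every orbit of the fundamental group. A proper subgroup of a finite group misses some conjugacy class, so $\theta^*$ is onto on $\pi_1$. Its image in each higher homotopy group is then $\pi_1$-invariant, and so is the whole group. Thus $\theta^*$ is an equivalence for every $D$, and $\theta$ is an equivalence.
\end{proof}

\begin{lem}
If $N$ and $N'$ are connected profinite spaces with $N\times C\simeq N'\times C$, then $N\simeq N'$.
\end{lem}

\begin{proof}
Write $V$ for the common product, choose a base point in it, and put
\[
\Pi=\pi_1V=\pi_1N\times\hat\bZ=\pi_1N'\times\hat\bZ.
\]
Let $t,t'\in\Pi$ be the generators of the two central factors $\hat\bZ$, and let $\chi,\chi'\colon\Pi\to\hat\bZ$ be the projections onto them. We also write $\chi$ for the corresponding projection $V\to C$. The second decomposition and the group structure of $C$ give an action $\mu\colon C\times V\to V$. For $a\in\hat\bZ$, consider the composite
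\[
N'\longrightarrow V\xrightarrow{(a\chi,\id)}C\times V\xrightarrow{\ \mu\ }V\longrightarrow N.
\]
It is an isomorphism on $\pi_k$ for $k\geq2$, because $\pi_kC=0$. On fundamental groups, it is the map $x\mapsto(t')^{a\chi(x)}x$ followed by the projection $\Pi\to\pi_1N$. The former is an isomorphism from $\pi_1N'$ onto the kernel of the homomorphism
\[
\lambda\colon\Pi\to\hat\bZ,\qquad\lambda(y)=\chi'(y)-a\chi\bigl(y\,(t')^{-\chi'(y)}\bigr).
\]
The projection restricts to an isomorphism on this kernel provided that $\lambda(t)$ is a unit. Writing $u=\chi'(t)$ and $u'=\chi(t')$, we have $\lambda(t)=u-a(1-uu')$. Choose $a\in\prod_p\bZ_p$ to be $0$ at the primes where $u$ is a unit and $1$ at the others. Then $\lambda(t)$ is a unit at every prime, and the composite is an equivalence.
\end{proof}

\section{Examples and Topological Data Analysis}\label{secex}

By \cite[Theorem~1.2]{BM}, the number $\#[X,Y]$ is the limiting rank of the map
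\[
H_0\CMap(X_n,Y)\to H_0\CMap(X_m,Y)
\]
as first $m$ and then $n$ tends to infinity. So whenever two simply connected finite complexes lie in different completion genera, some test complex separates them by the number of contiguity classes that persist under subdivision. The same numbers also serve as a complete set of moments when the complex is random, as it is when built from a sample.

\begin{prop}
Let $Y$ be a random simply connected finite complex that takes finitely many values. The expected values of $\#[X,Y]$, as $X$ ranges over test complexes, determine the distribution of the completion genus of $Y$.
\end{prop}

\begin{proof}
For fixed $Y$, the function $X\mapsto\#[X,Y]$ takes wedges to products. By Theorem~\ref{thmmain}, it depends only on the completion genus, and different genera give different functions. These functions are linearly independent by Dedekind's lemma.
\end{proof}

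Our first example shows that a small test complex can see what spheres do not.

\begin{example}
Let $Y=S^2\times S^3$ and let $Y'$ be the nontrivial linear $S^3$-bundle over $S^2$. They have isomorphic cohomology rings and equivalent loop spaces. Both are quotients of $S^3\times S^3$ by free circle actions, with weights $(1,1,0,0)$ and $(1,1,1,0)$. Take $X=\RP^2\times\RP^2$, for which
\[
H^2(X;\bZ)=(\bZ/2)^2,\qquad H^3(X;\bZ)=\bZ/2,\qquad H^4(X;\bZ)=\bZ/2.
\]
The cup product on $H^2$ is nondegenerate, and all squares are zero.

Since $H^1(X;\bZ)=0$, the components of $\Map_*(X,\CP^\infty)$ are contractible. A homotopy class of maps to $Y$ or $Y'$ therefore consists of a line bundle $\ell$ and homotopy classes of sections of two $S^3$-bundles. These are the sphere bundles of $\ell\oplus\ell$ and $\mathbb C^2$ for $Y$, and of $\ell\oplus\ell$ and $\ell\oplus\mathbb C$ for $Y'$. All of them have sections. By obstruction theory, the number of classes of sections is the order of $H^3(X;\bZ)$ times the order of the cokernel of
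\[
\mathrm{Sq}^2+w_2\colon H^2(X;\bZ)\to H^4(X;\bF_2).
\]
This number is $4$ if $w_2=0$ and $2$ otherwise. Thus $\#[X,Y]=4\cdot16=64$, while $\#[X,Y']=16+3\cdot8=40$.
\end{example}

The remaining examples show that Theorem~\ref{thmmain} is sharp.

\begin{example}[The genus is necessary]
Hilton and Roitberg \cite{HR} found a principal $S^3$-bundle $Y'$ over $S^7$ that is not homotopy equivalent to $Y=Sp(2)$ but satisfies $Y'\times S^3\cong Y\times S^3$. We claim that $\Map(X,Y)$ and $\Map(X,Y')$ have isomorphic homology for \emph{every} connected finite complex $X$.

Both targets are connected H-spaces, so all components of each mapping space are equivalent. The two null components become equivalent after multiplying by the null component of $\Map(X,S^3)$. All three have finitely generated homology groups, so the first two have isomorphic homology, by the K\"unneth theorem and induction on the degree. If $[X,S^3]$ is finite, we can also cancel it to get $\#[X,Y]=\#[X,Y']$. If it is infinite, then $H^3(X;\bQ)\neq0$, and both $[X,Y]$ and $[X,Y']$ are countably infinite.
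\end{example}

\begin{example}[Finiteness is necessary]
Consider the simply connected spaces of finite type
\[
Y=BU\times\prod_{n\geq1}K(\bZ,2n+1),\qquad Y'=SU\times\prod_{n\geq1}K(\bZ,2n).
\]
For a test complex $X$ we have $H^1(X;\bZ)=0$, and so
\[
\#[X,Y]=\#\tilde K^0(X)\cdot\#H^{\mathrm{odd}}(X;\bZ),\qquad
\#[X,Y']=\#K^1(X)\cdot\#\tilde H^{\mathrm{even}}(X;\bZ).
\]
These numbers are equal, because each differential in the Atiyah--Hirzebruch spectral sequence preserves the ratio of the orders of the even and odd parts. But $Y$ and $Y'$ have inequivalent $p$-completions for every $p$. The mod $p$ Hurewicz map of $Y$ is nonzero in every odd degree $2n+1\geq3$. That of $Y'$ vanishes in degree $2n+1$ for $n\geq p$, since the Hurewicz image of $\pi_{2n+1}SU$ is divisible by $n!$.
\end{example}

\begin{example}[Simple connectivity is necessary]
Let $Y$ be the closed orientable surface of genus two, and let $Y'=(S^1\times S^1)\vee S^1\vee S^1$. Both are aspherical, and in each fundamental group every nontrivial finitely generated subgroup maps onto $\bZ$. For a test complex $X$ we therefore have $\Map(X,Y)\simeq Y$ and $\Map(X,Y')\simeq Y'$, and these spaces have isomorphic homology. The invariants of Theorem~\ref{thmdual} do separate them. Counting conjugacy classes of homomorphisms to the symmetric group $\Sigma_3$ gives $\#[Y,B\Sigma_3]=116$ and $\#[Y',B\Sigma_3]=143$. The same target separates the torus from the doubly pinched sphere of \cite[\S9]{BM}, with counts $8$ and $11$.
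\end{example}

\section{Conclusions}

For simply connected finite complexes, passing from the functor $[-,Y]$ to the homology of mapping spaces out of test complexes loses exactly the distinction between spaces in the same completion genus. Passing further to the number of components loses nothing more. For arbitrary connected finite complexes, the numbers of homotopy classes of maps to $\pi$-finite spaces carry exactly the profinite homotopy type. In both cases the information lies in the number of contiguity classes that persist under subdivision. Our proofs use compactness and give no bound on the size of a test complex that separates two given complexes. Finding such a bound is the natural next problem for applications.

\end{document}
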